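# Exact rates in the Bernstein–von Mises theorem for Wright–Fisher hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wright–Fisher diffusion is observed through samples of size $n$ at $k$ times. Malgieri, Ascolani, Giordano and Ruggiero proved that, on a fixed time grid, the joint posterior has a Gaussian–Gamma limit. We bound the total-variation error of this approximation by an explicit function of the data, uniformly in $n$, $k$ and the grid. We prove a matching lower bound whenever no sample is monomorphic or split nearly evenly between just two types. This gives necessary and sufficient conditions for the theorem on growing and refining grids. We also improve their plug-in prediction rate from $n^{-1/2}$ to the optimal $n^{-1}$.

## 1. Setting and known results

A bar denotes the sum of the coordinates of a vector, and $|\cdot|$ is the Euclidean norm. Square roots of vectors are taken coordinatewise.

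Fix $d\ge2$ and $\alpha\in(0,\infty)^d$, and put $\theta=\bar\alpha$. On the simplex $\Delta\subset\mathbb R^d$, let $\pi_\beta$ be the Dirichlet law with parameter $\beta$, and let
$$\mathcal L_\beta f=\sum_j(\beta_j-\bar\beta x_j)\partial_jf+\sum_{j,l}x_j(\mathbf 1_{j=l}-x_l)\partial_j\partial_lf .$$
The signal $X$ is the Wright–Fisher diffusion with generator $\frac12\mathcal L_\alpha$ and transition kernel $P_h$, started from its stationary law $\pi_\alpha$.

At times $t_1<\dots<t_k$ we observe conditionally independent counts $\mathbf n_i=(n_{ij})_j\sim\mathrm{Mult}(n,X_{t_i})$. Put $p_i=\mathbf n_i/n$ and $S_i=\{j:n_{ij}>0\}$. Let $\Pi$ be the posterior law of $(X_{t_1},\dots,X_{t_k})$.

The best results I know for this model are those of Malgieri, Ascolani, Giordano and Ruggiero [1]. They fix the grid and take $\mathbf n_i\sim\mathrm{Mult}(n,x_i^*)$, with fixed $x_i^*$ and arbitrary dependence across times.

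* **Joint posterior** [1, Theorem 3.9]. In probability, the rescaled posterior converges weakly to a product law. Its factors are Gaussian for positive frequencies and Gamma for zero frequencies. Convergence is in total variation if all frequencies are positive. No rate is given.
* **Prediction** [1, Corollary 3.3]. For one sample $\mathbf n=np$,
$$d_{TV}\big(\pi_{\alpha+\mathbf n}P_h,\;P_h(p,\cdot)\big)\le L_h\Big(\frac{2\theta}{n+\theta}+\sqrt{\frac d{n+\theta+1}}\Big).\tag{1}$$
Here $L_h$ is the mean number of ancestral lineages at time $h$, and $L_h\sim2/h$ as $h\downarrow0$.
* **Smoothing** [1, Propositions 3.6 and 3.8]. Smoothing laws converge to bridge laws, and full-past predictive laws to transition laws. No rate is given.

There is also relevant general theory. Bochkina and Green [2] prove Gaussian–Gamma limits in total variation in fixed dimension, with a non-asymptotic version. The qualitative total-variation statement on a fixed grid is therefore to be expected.

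For posteriors with an interior mode, [3, 4] bound the Laplace approximation error by a model-dependent multiple of $\mathrm{dim}/\sqrt n$. Here that quantity is of order $k/\sqrt n$. Katsevich [5] gives refined upper and lower bounds in terms of skewness, including for a single Dirichlet posterior. These results do not provide the dependence on the time gaps, or uniformity up to the boundary, obtained below.

## 2. New results

At time $i$ use the coordinates
$$u_j=\frac{x_j}{\sum_{l\in S_i}x_l}\quad(j\in S_i),\qquad v_j=nx_j\quad(j\notin S_i).$$
Thus $x_j=(1-\bar v/n)u_j$ for $j\in S_i$. In these coordinates the Bernstein–von Mises approximation is $G=\bigotimes_iG_i$, where
$$G_i=N\Big(p_i,\ \frac{\operatorname{diag}(p_i)-p_ip_i^\top}n\Big)\otimes\bigotimes_{j\notin S_i}\mathrm{Gamma}(\alpha_j,1).$$
The Gaussian factor lives on $\{u\in\mathbb R^{S_i}:\bar u=1\}$.

For $x,y\in\Delta$ put
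$$s(x,y)=\sum_j\sqrt{x_jy_j},\qquad \chi(s)=\frac{\arccos s}{\sqrt{1-s^2}}=\int_0^\infty\frac{dt}{1+2st+t^2},$$
$$\ell(x,y)=\chi(s)\,(\sqrt y-s\sqrt x),\qquad s=s(x,y).$$
The function $\chi$ is smooth and decreasing on $[0,1]$, with values in $[1,\pi/2]$. The vector $\ell(x,y)$ is the initial velocity of the spherical geodesic from $\sqrt x$ to $\sqrt y$. It is Lipschitz in $(\sqrt x,\sqrt y)$.

Write $i'\sim i$ if $|i-i'|=1$, and put $h_{ii'}=|t_i-t_{i'}|$. Define
$$b_i=\mathbf 1_{|S_i|\ge2}\sum_{j\in S_i}\frac1{n_{ij}},\qquad a_i=\Big(\sum_{i'\sim i}\frac{\ell_j(p_i,p_{i'})}{h_{ii'}}\Big)_{j\in S_i},$$
$$w_i=1+\sum_{i'\sim i}\frac1{h_{ii'}},\qquad \sigma_i=\sum_{i'\sim i}\sum_{j\notin S_i}\frac{p_{i'j}}{h_{ii'}^2}.$$
These measure, in order, small counts, changes in the velocity of the empirical path, short gaps, and types missing at time $i$ but seen next to it. Set
$$\mathcal E_i=b_i+\frac{|a_i|^2}n+\frac{w_i^2+\sigma_i^2}{n^2},\qquad \mathcal E=\sum_{i=1}^k\mathcal E_i .$$

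Fix $\tau\in(0,1/6]$. Call $x\in\Delta$ *regular* if some coordinate lies in $(0,\frac12-\tau]$, and call time $i$ regular if $p_i$ is. Every sample containing at least three types is regular.

**Theorem 1.** There are constants $C=C(\alpha)$ and $c=c(\alpha,\tau)>0$ such that, for every $n$, every grid and every data set,
$$c\,\Big(1\wedge\sum_{i\text{ regular}}\mathcal E_i\Big)^{1/2}\le d_{TV}(\Pi,G)\le C\sqrt{\mathcal E}.$$
In particular, if all times are regular, then
$$d_{TV}(\Pi,G)\asymp1\wedge\sqrt{\mathcal E}.$$

In the setting of [1], the strong law gives $\mathcal E=O(1/n)$ almost surely. Since $\sqrt n(x_j-u_j)=-u_j\bar v/\sqrt n$, Theorem 1 implies [1, Theorem 3.9]. The total-variation error is almost surely $O(n^{-1/2})$, also on the boundary. It has exactly this order if some $x^*_{ij}$ lies in $(0,\frac12)$.

The lower bound does not count irregular times, and some such restriction is needed. For example, take $k=1$, $d=2$, $\alpha_1=\alpha_2$ and $p_1=(\frac12,\frac12)$. The posterior is then a symmetric Beta law, whose skewness term vanishes.

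The next two corollaries treat growing grids, which [1] lists as open.

**Corollary 2.** Let $\mathbf n_i\sim\mathrm{Mult}(n,x_i^*)$, with arbitrary dependence across times. The grid and the $x_i^*$ may depend on $n$. Suppose all nonzero $x^*_{ij}$ are at least $\eta>0$, and let $\mathcal E^*$ be $\mathcal E$ evaluated at $\mathbf n_i=nx_i^*$. Then
$$\mathbb E\,d_{TV}(\Pi,G)\le C\sqrt{\mathcal E^*}.$$
If all $x_i^*$ are regular, then $\mathbb E\,d_{TV}(\Pi,G)\asymp1\wedge\sqrt{\mathcal E^*}$ for $n\ge n_0$. The constants depend only on $\alpha,\eta,\tau$. In particular:

1. If the gaps are bounded below and all $x_i^*$ are regular, the error has order $1\wedge\sqrt{k/n}$. It tends to zero **if and only if** $k=o(n)$.
2. Let $t_i=i/k$, $\gamma\in[0,1]$ and $\eta\le1/(4d)$. Consider all paths with every $x^*_{ij}\ge\eta$ and $|x^*_{i+1}-x_i^*|\le k^{-\gamma}$. The error tends to zero uniformly over these paths **if and only if**
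$$k=o\big(n^{\min\{1/(3-2\gamma),\,2/3\}}\big).$$

**Corollary 3.** Let the data come from the hidden Markov model itself, with $t_i=ih$ for fixed $h>0$. Put $\alpha_*=\min_j\alpha_j$. Then $d_{TV}(\Pi,G)\to0$ in probability **if and only if**
$$k=\begin{cases}o(n^{\alpha_*}),&\alpha_*<1,\\ o(n/\log n),&\alpha_*=1,\\ o(n),&\alpha_*>1.\end{cases}$$

Finally, we improve (1) and give rates for the other plug-in approximations.

**Theorem 4.**

(a) For one sample $\mathbf n=np$ with support $S$,
$$d_{TV}\big(\pi_{\alpha+\mathbf n}P_h,\;P_h(p,\cdot)\big)\le L_h\Big(\frac\theta{n+\theta}+\frac{\sqrt{|S|-1}}{2(n+1)}\Big).$$
For every sample the left side is at least $c(\alpha,h)/n$. Uniformly in $n$ and $h\le1$, its maximum over samples has order $1\wedge(nh)^{-1}$.

(b) Let $t>t_1$ be an unobserved time. Suppose all gaps of $\{t_1,\dots,t_k,t\}$ are at least $h_0$. Let $Q$ be the time-$t$ law of the bridge from $p_i$ to $p_{i+1}$ if $t_i<t<t_{i+1}$, and let $Q=P_{t-t_k}(p_k,\cdot)$ if $t>t_k$. Then, for every $k$ and every data set,
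$$d_{TV}\big(\mathrm{Law}(X_t\mid\text{all data}),\,Q\big)\le C(\alpha,h_0)/n .$$

Unless stated otherwise, constants below depend only on $\alpha$, and in Section 5 also on $\tau$.

## 3. The logarithmic derivative of the transition density

Consider the pure death process with rates $\lambda_m=m(m+\theta-1)/2$. Let $q^N_m(h)$ be the probability that it is at $m$ at time $h$ when started from $N$. Put $q_m(h)=\lim_Nq_m^N(h)>0$, so that $L_h=\sum_mmq_m(h)$. The classical expansion [6, 7], recalled in [1, §2.1], is
$$P_h(x,\cdot)=\sum_{l\in\mathbb Z_+^d}q_{\bar l}(h)\binom{\bar l}{l}x^l\,\pi_{\alpha+l}.\tag{2}$$
With $(a)_m$ the rising factorial, the density of $P_h(x,\cdot)$ with respect to $\pi_\alpha$ is therefore
$$K_h(x,y)=\sum_lc_{\bar l}\prod_j\frac{(x_jy_j)^{l_j}}{l_j!\,(\alpha_j)_{l_j}},\qquad c_m=m!\,(\theta)_m\,q_m(h).\tag{3}$$

Sharp two-sided bounds on this kernel are known [8, 9]. We need its logarithmic derivative instead, and we estimate it directly from (3).

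**Lemma 5.** The ratios $R_m=c_{m+1}/c_m$ are nonincreasing in $m$, and
$$\int_{1+\theta}^\infty\frac{2\,dt}{R_m+2mt+t^2}\le h\le\frac4{R_m}+\int_0^\infty\frac{2\,dt}{R_m+2mt+t^2}.\tag{4}$$
In particular, $\sqrt{R_m}\le\pi/h+4/\pi$.

*Proof.* First work with $q^N$ in place of $q$. The forward equation becomes $\dot c_m=\frac12c_{m+1}-\lambda_mc_m$, with initial value supported at $N$. By the Lie product formula, the solution is a limit of compositions of the maps
$$(c_m)\mapsto(c_m+\tfrac\epsilon2c_{m+1}),\qquad (c_m)\mapsto(e^{-\epsilon\lambda_m}c_m).$$
Both preserve log-concave sequences without internal zeros. Indeed, the first is convolution with a two-term sequence, and $\lambda_m$ is convex in $m$. Hence $R_m$ is nonincreasing.

Fix $m\le N-3$. As a function of $t$, $q_m^N(t)$ is proportional to the convolution of the functions $e^{-\lambda_it}$, $m\le i\le N$. So $e^{(\lambda_m-R_m/2)t}q^N_m(t)$, with $R_m$ evaluated at $h$, is proportional to the density $f$ of a sum of independent exponentials with rates
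$$\nu_i=\lambda_i-\lambda_m+R_m/2,\qquad m\le i\le N .$$
The forward equation gives $f'(h)=0$. Since $f$ is log-concave, it is maximal at $h$.

Let $f_i$ be the convolution of $f$ with the exponential density of rate $\nu_i$, a device also used to study modes of gamma convolutions in [10]. Laplace transforms give
$$tf(t)=\sum_i\frac{f_i(t)}{\nu_i},\qquad f_i'=\nu_i(f-f_i).$$
Put $\omega_i=1-f_i(h)/f(h)$, which is nonnegative because $f$ is maximal at $h$. Differentiating the first identity at $h$ gives $\sum_i\omega_i=1$. The identity itself gives $h=\sum_i(1-\omega_i)/\nu_i$. As $\nu_m$ is the smallest rate,
$$\sum_{i>m}\nu_i^{-1}\le h\le\sum_{i\ge m}\nu_i^{-1}.$$

Now let $N\to\infty$. We have $2\nu_{m+j}=R_m+j(j+2m+\theta-1)$, and for $j\ge1$,
$$(j-1)(j-1+2m)\le j(j+2m+\theta-1)\le(j+\theta)(j+\theta+2m).$$
Comparing sums with integrals gives (4). For $m=0$ its upper bound reads $h\le4/R_0+\pi/\sqrt{R_0}$, which implies the last claim. ∎

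Consequently (3) is an entire series, positive on $\Delta^2$. Comparing coefficients gives
$$0\le\partial_x^\kappa K_h\le(R_0/\min_j\alpha_j)^{\bar\kappa}K_h\tag{5}$$
on $\Delta^2$, for every multi-index $\kappa$.

**Proposition 6.** Let $h>0$, let $x,y$ lie in the open simplex, and put $s=s(x,y)$ and $\mu_j=x_j\partial_{x_j}\log K_h(x,y)$. Then
$$\Big|\mu_j-\frac{2\chi(s)}h\sqrt{x_jy_j}\Big|\le C.\tag{6}$$
Moreover, there is $r>0$ with $|r-2\chi(s)/h|\le C$ such that
$$c\,(1\wedge r^2x_jy_j)\le\mu_j\le C\big(r\sqrt{x_jy_j}\wedge r^2x_jy_j\big).\tag{7}$$

*Proof.* Put $z_j=x_jy_j$. Let $\Lambda\in\mathbb Z_+^d$ have probabilities proportional to the terms of (3), so that $\mu_j=\mathbb E\Lambda_j$. Define $r^2=\mathbb ER_{\bar\Lambda}$. Comparing the terms indexed by $l$ and $l+e_j$ gives
$$\mathbb E[\Lambda_j(\Lambda_j+\alpha_j-1)]=r^2z_j .$$

The sequence $m!\,\mathbb P(\Lambda_j=m)$ is proportional to
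$$\frac{z_j^m}{(\alpha_j)_m}\sum_{m'}c_{m+m'}B_{m'},$$
where $B$ is the convolution, over $l\ne j$, of the sequences $z_l^m/(m!(\alpha_l)_m)$. It is log-concave, by Lemma 5 and the preservation of log-concavity under convolution.

Hence $\phi(m)=(m+1)\mathbb P(\Lambda_j=m+1)/\mathbb P(\Lambda_j=m)$ is nonincreasing. Chebyshev's association inequality gives
$$\mathbb E[\Lambda_j(\Lambda_j-1)]=\mathbb E[\Lambda_j\phi(\Lambda_j)]\le\mu_j\,\mathbb E\phi(\Lambda_j)=\mu_j^2 .$$
Therefore $\operatorname{Var}\Lambda_j\le\mu_j$, and
$$\max\{\alpha_j\mu_j,\ \mu_j^2-\mu_j\}\le r^2z_j\le\mu_j^2+\alpha_j\mu_j .$$
This proves (7), and also
$$\mu_j=r\sqrt{z_j}+O(1),\qquad\bar\mu=rs+O(1),\qquad\operatorname{Var}\bar\Lambda\le d\bar\mu .\tag{8}$$

It remains to show that $r=2\chi(s)/h+O(1)$. Since $r\le\pi/h+4/\pi$, we may assume $h$ is small. There is then a constant $U$ with $\xi_0:=h\bar\mu\le U-1$. Let
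$$I(R,\xi)=\int_0^\infty\frac{2\,dt}{R+2\xi t+t^2}.$$
For $\xi\ge0$ we have $\partial_RI<0$, and $I$ decreases from $\infty$ to $0$ as $R$ ranges over $(0,\infty)$. So $I(\Phi(\xi),\xi)=1$ defines a smooth positive function $\Phi$ on $[0,U]$.

Suppose $hm\le U$. After rescaling, the first inequality of (4) reads
$$\int_{(1+\theta)h}^\infty\frac{2\,dt}{h^2R_m+2hmt+t^2}\le1 .$$
For small $h$ this forces $h^2R_m\ge c$. Also $h^2R_m\le C$ by Lemma 5. Now (4) gives $I(h^2R_m,hm)=1+O(h)$, and so $h^2R_m=\Phi(hm)+O(h)$.

It follows that, for every $m\ge0$,
$$\big|h^2R_m-\Phi(\xi_0)-\Phi'(\xi_0)(hm-\xi_0)\big|\le Ch+C(hm-\xi_0)^2 .$$
For $hm\le U$ this is Taylor's theorem. For $hm>U$ it holds because $hm-\xi_0\ge1$ and $h^2R_m\le C$.

Put $m=\bar\Lambda$ and take expectations. By (8), $h^2r^2=\Phi(\xi_0)+O(h)$. In particular $hr\asymp1$. Since $\xi_0=hrs+O(h)$,
$$1=I(h^2r^2,hrs)+O(h)=\frac{2\chi(s)}{hr}+O(h).$$
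This is the required estimate of $r$. Together with (8) it gives (6). ∎

## 4. The upper bound in Theorem 1

Put $\mathsf H(P,Q)=1-(\int\sqrt{dP\,dQ})^2$. Then $d_{TV}^2\le\mathsf H$, and $\mathsf H$ is subadditive over products. If $dP/dQ\propto e^\psi$ and $Q$ satisfies a Poincaré inequality $\operatorname{Var}_Qf\le\mathbb E_Q\|\nabla f\|^2$, then
$$\mathsf H(P,Q)=\operatorname{Var}_Q\sqrt{dP/dQ}\le\tfrac14\mathbb E_P\|\nabla\psi\|^2.\tag{9}$$
This is a Poincaré version of the log-Sobolev argument in [3, 4].

Let $D_i=\pi_{\alpha+\mathbf n_i}$ and $D=\bigotimes_iD_i$. We compare $\Pi$ with $D$, and then $D$ with $G$.

### 4.1 Posterior moment bounds

This subsection holds for all data. By Bayes' formula,
$$\frac{d\Pi}{dD}\propto e^V,\qquad V=\sum_{i<k}\log K_{h_{i,i+1}}(x_i,x_{i+1}).$$
Let $\Gamma(f,g)=\sum_{j,l}x_j(\mathbf 1_{j=l}-x_l)\partial_jf\,\partial_lg$. It is classical [6, 11] that $\pi_\beta(g\mathcal L_\beta f)=-\pi_\beta(\Gamma(f,g))$, and that $-\mathcal L_\beta$ has eigenvalues $m(m+\bar\beta-1)$, $m\ge0$. Thus
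$$\operatorname{Var}_{\pi_\beta}f\le\bar\beta^{-1}\pi_\beta(\Gamma(f,f)).$$

Let $\mu^{ii'}$ be the vector $\mu$ of Proposition 6 for $(x_i,x_{i'},h_{ii'})$, and put
$$g_{ij}=\sum_{i'\sim i}\frac{\mu_j^{ii'}-\bar\mu^{ii'}x_{ij}}{\sqrt{x_{ij}}}.$$
Then $g_i\perp\sqrt{x_i}$, and $|g_i|^2$ is $\Gamma(V,V)$ computed in the variable $x_i$. By (7), $|g_i|\le Cw_i$ and $\bar\mu^{ii'}\le Cw_i$. Tensorizing the Poincaré inequality and applying (9) gives
$$d_{TV}(\Pi,D)^2\le\tfrac14J,\qquad J=\sum_iJ_i,\qquad J_i=\frac1n\mathbb E_\Pi|g_i|^2.\tag{10}$$

For smooth $f=f(x_i)$, integration by parts gives
$$\mathbb E_\Pi[\mathcal L_{\alpha+\mathbf n_i}f+\Gamma(f,V)]=0.\tag{11}$$
This also holds for $\log x_{ij}$ and $\sqrt{x_{ij}}$ when $j\in S_i$. To see this, replace $x_{ij}$ by $x_{ij}+\epsilon$ and use dominated convergence, since $1/x_{ij}$ is integrable.

Taking $f=\log x_{ij}$, and using $\mu^{ii'}_j\ge0$, we obtain
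$$(n_{ij}+\alpha_j-1)\,\mathbb E_\Pi[1/x_{ij}]\le n+\theta+Cw_i\qquad(j\in S_i).\tag{12}$$

Next take $f=s(x_i,p_i)$. Put $\delta_i=|\sqrt{x_i}-\sqrt{p_i}|$, so that $\delta_i^2=2(1-f)$. Then $\Gamma(f,f)=(1-f^2)/4\le\delta_i^2/4$. Using $t^{-1}\ge2-t$,
$$2\mathcal L_{\alpha+\mathbf n_i}f=\sum_{j\in S_i}\big(n_{ij}+\alpha_j-\tfrac12\big)\sqrt{\frac{p_{ij}}{x_{ij}}}-\big(n+\theta-\tfrac12\big)f\ \ge\ n\delta_i^2-d-\theta .$$
So (11) gives $n\mathbb E_\Pi\delta_i^2\le d+\theta+\mathbb E_\Pi[\delta_i|g_i|]$. Hence
$$n\,\mathbb E_\Pi\delta_i^2\le2(d+\theta)+J_i.\tag{13}$$

### 4.2 From $\Pi$ to $D$

We may now assume that $\mathcal E$ is below a small constant. In particular, $w_i\le n$, and $n_{ij}\ge5$ for $j\in S_i$. Put $\delta_i^+=\delta_i+\sum_{i'\sim i}\delta_{i'}$.

For $j\in S_i$, (6) and the Lipschitz property of $\ell$ give
$$|g_{ij}-2a_{ij}|\le Cw_i\delta_i^++Cx_{ij}^{-1/2}.$$

For $j\notin S_i$ we have $\sqrt{x_{ij}}\le\delta_i$. For each neighbour $i'$, either $\sqrt{x_{i'j}}\le2\delta_{i'}$ or $x_{i'j}\le4p_{i'j}$. Use the first upper bound of (7) in the first case, and the second bound in the other. This gives
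$$|g_{ij}|\le C(w_i+\sigma_i)\delta_i^+ .$$

If $S_i=\{j\}$, this last bound also holds for $g_{ij}$. When $x_{ij}\ge\frac14$ it follows from $g_i\perp\sqrt{x_i}$. Otherwise $\delta_i\ge\frac12$, and it follows from $|g_i|\le Cw_i$.

Square these estimates and apply (12) and (13). We obtain $J_i\le C\mathcal E_i(1+J)$, and therefore $J\le C\mathcal E(1+J)$. Since $J$ is finite and $\mathcal E$ is small, $J\le C\mathcal E$. By (10), $d_{TV}(\Pi,D)\le C\sqrt{\mathcal E}$.

### 4.3 From $D$ to $G$

Drop the index $i$ from the data, and put $\alpha_S=\sum_{j\in S}\alpha_j$. Under $D_i$ the vectors $u$ and $v$ are independent. Up to an additive constant, $\log(dD_i/dG_i)=\psi_0(u)+\psi_1(v)$, where
$$\psi_0=F(u)+\sum_{j\in S}(\alpha_j-1)\log u_j,\qquad F(u)=\sum_{j\in S}\Big(n_j\log u_j-nu_j+\frac{n(u_j-p_j)^2}{2p_j}\Big),$$
$$\psi_1=(n+\alpha_S-1)\log(1-\bar v/n)+\bar v .$$
We have
$$\partial_jF=\frac{n(u_j-p_j)^2}{p_ju_j},\qquad\partial_j\psi_1=-\frac{\bar v+\alpha_S-1}{n-\bar v}.\tag{14}$$
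Since $n_j\ge5$, the functions $e^{\psi_0/2}$ and $e^{\psi_1/2}$, extended by zero, are $C^1$.

If $|S|=1$, the two laws of $u$ coincide. Otherwise the Beta marginals of $u$ satisfy $\mathbb Eu_j^{-4}\le Cp_j^{-4}$ and $\mathbb E(u_j-p_j)^8\le C(p_j/n)^4$. By (9), the Gaussian Poincaré inequality and Cauchy–Schwarz, the $u$-factor contributes to $\mathsf H$ at most
$$\frac1{4n}\sum_{j\in S}p_j\,\mathbb E(\partial_j\psi_0)^2\le\frac Cn\sum_{j\in S}\frac1{p_j}=Cb_i .$$

Products of $\mathrm{Gamma}(\alpha_j,1)$ laws satisfy $\operatorname{Var}f\le\mathbb E\sum_jv_j(\partial_jf)^2$. If $v$ is present, then $\bar v/n\sim\mathrm{Beta}(\theta-\alpha_S,n+\alpha_S)$ under $D_i$. So the $v$-factor contributes at most
$$\frac14\,\mathbb E\,\frac{\bar v(\bar v+\alpha_S-1)^2}{(n-\bar v)^2}\le\frac C{n^2}.$$
Thus $d_{TV}(D,G)^2\le C\sum_i(b_i+n^{-2})\le C\mathcal E$. This proves the upper bound. ∎

## 5. The lower bound in Theorem 1

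We must show that the different sources of error cannot cancel. We first do this at one time, conditionally on its neighbours.

**Lemma 7.** Let $i$ be regular, and fix points $y_{i'}$, $i'\sim i$, in the open simplex. Let
$$\nu(dx)\propto\prod_{i'\sim i}K_{h_{ii'}}(x,y_{i'})\,D_i(dx).$$
Define $a_i(y)$, $\sigma_i(y)$ and $\mathcal E_i(y)$ by replacing $p_{i'}$ with $y_{i'}$. Then
$$d_{TV}(\nu,G_i)\ge c\,\big(1\wedge\sqrt{\mathcal E_i(y)}\big).$$

*Proof.* Drop the index $i$. Write $\sum_y$ for the sum over the neighbours, each with its own gap $h$. Put $\varepsilon=d_{TV}(\nu,G)$ and $\psi=\log(d\nu/dG)$.

Let $j_*$ be a rarest observed type, and put $\varrho=n_{j_*}^{-1/2}$. Then $p_{j_*}\le\frac12-\tau$ and $b\asymp\varrho^2$. We choose a large integer $M$, then a small $\varrho_0$, then a small $\varepsilon_0$. In Steps 1–3, constants that depend on $M$ are written $C_M$.

If $\varrho>\varrho_0$, then $\varepsilon\ge G(u_{j_*}<0)$, which is bounded below in terms of $\varrho_0$. So we may assume $\varrho\le\varrho_0$ and $\varepsilon\le\varepsilon_0$. It suffices to prove
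$$\varrho+\frac{w+\sigma(y)}n+\frac{|a(y)|}{\sqrt n}\le C\varepsilon.\tag{15}$$

*Step 1: points where $\psi$ is small.* For $\zeta\in\mathbb R^S$ let $\|\zeta\|^2=n\sum_l\zeta_l^2/p_l$. For $j\in S$ put
$$\zeta^j=\sqrt{p_j/n}\,(e_j-p).$$
Then $\|\zeta^j\|\le1$, and so $|\zeta^j_l|/p_l\le n_l^{-1/2}\le\varrho$.

The set $B=\{\|u-p\|\le1,\ v\in[1,2]^{S^c}\}$ has $G(B)\ge c$. Consider the finitely many shifts
$$(t\zeta^j,0)\quad(j\in S,\ t=0,1,\dots,3M),\qquad(0,e_j)\quad(j\notin S).$$
On $B$, each shift changes the density of $G$ by a factor between $1/C_M$ and $C_M$. Also $\int|e^\psi-1|\,dG=2\varepsilon$. Averaging over $B$, we find $(u,v)\in B$ such that $|e^\psi-1|\le C_M\varepsilon$ at all its shifts. Hence, for small $\varepsilon_0$,
$$|\psi|\le\varepsilon':=C_M\varepsilon\quad\text{at all shifts of }(u,v).\tag{16}$$

*Step 2: derivatives along lines.* Fix $j\in S$ and write $\zeta=\zeta^j$. Consider the line $(u+t\zeta,v)$, $0\le t\le3M$, with primes denoting derivatives in $t$. On this line $|u_l/p_l-1|\le(1+t)n_l^{-1/2}$. For small $\varrho_0$, both $u_l/p_l$ and $x_l/p_l$ lie in $[\frac12,2]$ for all $l\in S$.

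Let $\Theta(s)=-2\arccos^2s$, whose derivative is $4\chi$. Write
$$\psi=F+W+E,\qquad W=\sum_y\frac{\Theta(s(x,y))}h .$$
Then
$$W'=\sum_y\sum_{l\in S}\frac{2\chi(s(x,y))}h\sqrt{x_ly_l}\,\frac{\zeta_l}{u_l}.\tag{17}$$
By (6) and (14),
$$|E'|\le C\varrho,\qquad|F'|\le2\varrho(1+t)^2.\tag{18}$$

Define
$$\kappa_l=\sum_y\frac{\sqrt{p_ly_l}}h,\qquad T_j=\sum_{l\in S}\kappa_l\Big(\frac{\zeta_l^j}{p_l}\Big)^2 .$$
We have $s''=-\frac14\sum_{l\in S}\sqrt{x_ly_l}(\zeta_l/u_l)^2$. Direct differentiation and Cauchy–Schwarz give $|s'|\le\varrho$, $(s')^2\le|s''|$ and $|s'''|\le3\varrho|s''|$. Since $\chi$ is smooth, decreasing and at least $1$,
$$-W''\ge cT_j,\qquad|W'''|\le C\varrho T_j.\tag{19}$$

*Step 3: skewness cannot cancel.* Take the second difference of $\psi$ at $t=0,1,2$. By (16), (18) and (19),
$$T_j\le C(\varepsilon'+\varrho)\qquad(j\in S).\tag{20}$$

Now take $j=j_*$. Then
$$F'''=2\sum_ln_l\frac{\zeta_l^3}{u_l^3}=2\varrho(1-p_j)(1-2p_j)+O(M\varrho^2)\ge\tau\varrho$$
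if $\varrho_0$ is small. The third difference of $\psi$ at $t=0,M,2M,3M$ therefore gives
$$M^3\tau\varrho\le8\varepsilon'+CM\varrho+CM^3\varrho(\varepsilon'+\varrho).$$
Choose $M$ so that $CM\le M^3\tau/4$. Then choose $\varrho_0$ and $\varepsilon_0$ so that $C(\varepsilon'+\varrho)\le\tau/4$. It follows that $\varrho\le C\varepsilon'$.

From now on $M$ is fixed. Using (20), and the first difference of $\psi$ at $t=0,1$, we obtain for every $j\in S$
$$\frac1n\le\varrho\le C\varepsilon,\qquad T_j\le C\varepsilon,\qquad|W'|\le C\varepsilon\ \text{ at some }t\in[0,1]\text{ on line }j.\tag{21}$$

*Step 4: the terms $w$ and $\sigma$.* If $p_j\le\frac12$, then $T_j\ge\kappa_j/(4n_j)$, so $\kappa_j/n_j\le C\varepsilon$. On the line $j=j_*$, (17) gives
$$W'\le C\varrho\kappa_j-cp_j\varrho\sum_{l\ne j}\kappa_l .$$
Multiply by $\varrho$, and use $p_j\varrho^2=1/n$ and (21). This yields $\sum_{l\ne j}\kappa_l/n\le C\varepsilon$, which covers a type with $p_l>\frac12$. Hence
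$$\kappa_l/n_l\le C\varepsilon\qquad\text{for all }l\in S.\tag{22}$$

Let $j\notin S$. By (16), $|\partial_{v_j}\psi|\le C\varepsilon$ at some point between $(u,v)$ and $(u,v+e_j)$. At that point,
$$\partial_{v_j}\psi=\partial_j\psi_1+\sum_y\Big(\frac{\mu_j}{v_j}-\frac{\sum_{l\in S}\mu_l}{n-\bar v}\Big).$$
Here $\partial_j\psi_1=O(1/n)$. For $l\in S$, (6) gives $\sum_y\mu_l\le C(1+\kappa_l)$. Thus $\sum_y\mu_j\le C\varepsilon$ by (22).

Since $x_j\ge1/n$ and $\varepsilon_0$ is small, the lower bound in (7) gives $r^2y_j/n\le C\varepsilon$. As $h^{-2}\le C(1+r^2)$, we conclude that $\sigma(y)/n\le C\varepsilon$.

Finally, $1/h\le\sum_{l\in S}y_l/h+(1+h^{-2})\sum_{l\notin S}y_l$, and $y_l\le\sqrt{y_l/p_l}$ for $l\in S$. Therefore
$$\frac wn\le\frac3n+\sum_{l\in S}\frac{\kappa_l}{n_l}+\frac{\sigma(y)}n\le C\varepsilon .$$

*Step 5: the term $a$.* Evaluate (17) on line $j$, at the point given by (21). There $|\sqrt x-\sqrt p|\le C/\sqrt n$. Replacing $x$ and $u$ by $p$ multiplies each term with index $l$ by $1+O(n_l^{-1/2})$. These terms have total absolute size at most $C\kappa_ln_l^{-1/2}$. By (22), the whole sum changes by $O(\varepsilon)$.

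After the replacement the sum equals $2a_j(y)/\sqrt n$. Hence $|a_j(y)|/\sqrt n\le C\varepsilon$, which completes the proof of (15). ∎

**Proof of the lower bound.** We use Kontorovich's inequality [12, Theorem 1]: for a universal $c>0$,
$$d_{TV}\Big(\bigotimes_iP_i,\bigotimes_iQ_i\Big)\ge c\Big(1\wedge\sum_id_{TV}(P_i,Q_i)^2\Big)^{1/2}.\tag{23}$$
It is stated there for finite spaces. The general case follows by mapping each factor to the indicator of a set attaining its total-variation distance.

Let $\mathcal I$ be the set of regular times of one parity, and let $y$ denote the states at all other times. Given $y$, the posterior on $\mathcal I$ is the product of the laws $\nu_i^y$ of Lemma 7. Set $\nu_i^y=G_i$ if a neighbour of $i$ lies outside the open simplex.

Replacing the $y$-marginal of $\Pi$ by that of $G$ changes $\Pi$ by at most $d_{TV}(\Pi,G)$. Therefore
$$2\,d_{TV}(\Pi,G)\ge\mathbb E_G\,d_{TV}\Big(\bigotimes_{i\in\mathcal I}\nu_i^y,\bigotimes_{i\in\mathcal I}G_i\Big).\tag{24}$$

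Let $A_i$ be the event that each neighbour $i'$ of $i$ satisfies $\|u-p_{i'}\|\le\frac12$ and $\bar v\le\frac12$, in its own coordinates and norm. Then $G(A_i)\ge c$ for all data.

On $A_i$ the neighbours lie in the open simplex and satisfy $|\sqrt{y_{i'}}-\sqrt{p_{i'}}|\le C/\sqrt n$. Hence
$$|a_i-a_i(y)|\le Cw_i/\sqrt n,\qquad\sigma_i\le2\sigma_i(y)+Cw_i^2/n .$$
Thus $\mathcal E_i\le C(\mathcal E_i(y)+\mathcal E_i(y)^2)$. By Lemma 7, $d_{TV}(\nu_i^y,G_i)^2\ge c(1\wedge\mathcal E_i)$ on $A_i$.

Suppose $\mathcal I$ is nonempty, and put
$$\Sigma=\sum_{i\in\mathcal I}(1\wedge\mathcal E_i),\qquad Z=\Sigma^{-1}\sum_{i\in\mathcal I}\mathbf 1_{A_i}(1\wedge\mathcal E_i).$$
Then $0\le Z\le1$ and $\mathbb E_GZ\ge c$. By (23) and (24),
$$d_{TV}(\Pi,G)\ge c\,\mathbb E_G\sqrt{1\wedge\Sigma Z}\ge c\sqrt{1\wedge\Sigma}\;\mathbb E_GZ\ge c'\sqrt{1\wedge\Sigma}.$$
Choosing the parity with the larger $\Sigma$ completes the proof of Theorem 1. ∎

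## 6. Proofs of the corollaries

**Corollary 2.** Constants may now also depend on $\eta$ and $\tau$. Call time $i$ *good* if $|p_{ij}-x^*_{ij}|\le\tau x^*_{ij}/2$ for all $j$. By Hoeffding's inequality, each time fails to be good with probability at most $Ce^{-cn}\le C/n^2$. Put
$$Y=\sum_i\frac{w_i^2}n\sum_{|i'-i|\le1}\big|\sqrt{p_{i'}}-\sqrt{x_{i'}^*}\big|^2 .$$
Since $\mathbb E|\sqrt{p_i}-\sqrt{x_i^*}|^2\le d/n$, we have
$$\mathbb EY\le3d\sum_i\frac{w_i^2}{n^2}\le3d\,(\mathcal E\wedge\mathcal E^*).$$
If all times are good, the supports agree, and the Lipschitz property of $\ell$ gives
$$\mathcal E\le C(\mathcal E^*+Y),\qquad\mathcal E^*\le C(\mathcal E+Y).$$
The complementary event has probability at most $Ck/n^2\le C\mathcal E^*$. Hence $\mathbb E\,d_{TV}(\Pi,G)^2\le C\mathcal E^*$.

For the lower bound, note that a good time is regular with parameter $\tau/2$. Let $n$ be large.

* If $k\le n$, then with probability at least $\frac12$ all times are good and $Y\le4\mathbb EY$. On this event $\mathcal E^*\le C\mathcal E$, and Theorem 1 applies.
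* If $k>n$, then with probability at least $\frac12$ the first $n$ times are good. Each of them has $b_i\ge1/n$, so $d_{TV}(\Pi,G)\ge c$.

In case 1, $\mathcal E^*\asymp k/n$. In case 2, $|a_i^*|\le Ck^{1-\gamma}$, so
$$\mathcal E^*\le C\big(k^{3-2\gamma}/n+k^3/n^2\big).$$
This order is attained by $x_i^*=x^0+(-1)^ick^{-\gamma}(e_1-e_2)$ with $c$ small. Here $x^0=(\frac14,\frac34)$ if $d=2$, and $x^0$ is uniform if $d\ge3$. ∎

**Corollary 3.** Constants may now depend on $h$. The count $n_{ij}$ is beta-binomial, so
$$\mathbb P(n_{ij}=m)\asymp m^{\alpha_j-1}n^{-\alpha_j}\qquad(1\le m\le n/3).$$
Let $\epsilon_n$ be $n^{-\alpha_*}$, $(\log n)/n$ or $1/n$ in the three cases. Then $\mathbb Eb_i\le C\epsilon_n$, and $\mathcal E_i\le b_i+C/n$. So $k\epsilon_n\to0$ is sufficient.

For necessity, choose $j$ with $\alpha_j=\alpha_*$. Put $Z_i=1/n_{ij}$ if $1\le n_{ij}\le n/3$, and $Z_i=0$ otherwise. Then $\mathbb EZ_i\asymp\epsilon_n$. With $\tau=1/6$, the sum $Z=\sum_iZ_i$ is at most $\sum_{i\text{ regular}}\mathcal E_i$.

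The signal has spectral gap $\theta/2$, and $0\le Z_i\le1$. Hence
$$\operatorname{Cov}(Z_i,Z_{i'})\le e^{-\theta h|i-i'|/2}\,\mathbb EZ_1,$$
and $\operatorname{Var}Z\le C\,\mathbb EZ$. If $k\epsilon_n$ is bounded below along a subsequence, the Paley–Zygmund inequality gives $\mathbb P(Z\ge c)\ge c$ along it. Theorem 1 then rules out convergence in probability. ∎

## 7. Proof of Theorem 4

**(a) Upper bound.** By (2), both laws are generated in three steps. Draw $m$ from $q(h)$, then draw $m$ types with count vector $l$, and then sample from $\pi_{\alpha+l}$. For $P_h(p,\cdot)$ the types are i.i.d. with law $p$. For $\pi_{\alpha+\mathbf n}P_h$ they come from a Pólya urn with initial weights $\alpha+\mathbf n$.

The urn draws from the prior weight $\alpha$ at least once with probability at most $m\theta/(n+\theta)$. Conditionally on never doing so, it is a Pólya urn with initial weights $\mathbf n$.

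We compare this last urn with i.i.d. sampling by relative entropy, as Stam [13] did for sampling without replacement. Its predictive vector $p^{(t)}$ after $t$ draws has mean $p$, and
$$\operatorname{Var}p_j^{(t)}=\frac{t\,p_j(1-p_j)}{(n+t)(n+1)}.$$
By the chain rule and $\mathrm{KL}\le\chi^2$, the relative entropy of $m$ draws with respect to $p^{\otimes m}$ is at most
$$\sum_{t<m}\frac{(|S|-1)t}{(n+1)^2}\le\frac{(|S|-1)m^2}{2(n+1)^2}.$$
Apply Pinsker's inequality and average over $m$.

**(a) Lower bounds.** Let $\xi\sim\pi_{\alpha+\mathbf n}$. The operator $P_h$ is a bijection on polynomials of degree at most two. We may therefore test against $P_h^{-1}x_j$ and $P_h^{-1}|x-p|^2$, which are bounded uniformly in $p$. So the distance is at least $c(\alpha,h)$ times
$$|\mathbb E\xi-p|+\mathbb E|\xi-p|^2\ \ge\ \frac{|\alpha-\theta p|}{n+\theta}+\frac{1-|\mathbb E\xi|^2}{n+\theta+1}.$$
The vector $\mathbb E\xi$ lies on the segment from $p$ to $\alpha/\theta$, and $|\alpha/\theta|<1$. The two numerators therefore cannot both be small, which gives the bound $c(\alpha,h)/n$.

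Now let $h\le1$, $p=e_1$ and $M=\lceil1/h\rceil$. We have
$$\mathcal L_\alpha x_1^m=m(m+\alpha_1-1)(x_1^{m-1}-x_1^m)-m(\theta-\alpha_1)x_1^m .$$
Thus $P_hx_1^M=\sum_m\omega_mx_1^m$, where $\omega$ is the time-$h$ law of a killed death process started from $M$.

Given the path, the probability of not being killed is at least $e^{-\theta}$. Without killing, the state at time $h$ stochastically dominates $\mathrm{Bin}(M,e^{-1-\theta/2})$. Hence $\sum_{m\ge cM}\omega_m\ge c$.

Also $\mathbb P(1-\xi_1\ge1/(2n))\ge c$. Testing against $x_1^M$ shows that the distance is at least
$$\sum_m\omega_m(1-\mathbb E\xi_1^m)\ge c\,(1\wedge M/n).$$
This matches the upper bound, since $L_h\le C/h$ for $h\le1$.

**(b)** Constants may now depend on $h_0$, so $w_i\le C$ and $|g_i|\le C$. Identity (11) with $f=x_{ij}$, together with (13), gives
$$|\mathbb E_\Pi x_i-p_i|+\mathbb E_\Pi|x_i-p_i|^2\le C/n.\tag{25}$$

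Let $t_i<t<t_{i+1}$, and let $A\subset\Delta$ be measurable. The bridge probability of $A$ is
$$\Psi(x,x')=\frac{\int_AK_{t-t_i}(x,z)K_{t_{i+1}-t}(z,x')\,\pi_\alpha(dz)}{\int_\Delta K_{t-t_i}(x,z)K_{t_{i+1}-t}(z,x')\,\pi_\alpha(dz)}.$$
By (5) and the symmetry of $K$, its first and second derivatives are bounded on $\Delta^2$, uniformly in $A$.

The posterior probability of $\{X_t\in A\}$ is $\mathbb E_\Pi\Psi(x_i,x_{i+1})$. By Taylor's theorem and (25), it differs from $\Psi(p_i,p_{i+1})=Q(A)$ by at most $C/n$. For $t>t_k$, apply the same argument to $\Psi(x)=P_{t-t_k}(x,A)$. ∎
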